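\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Split toroids and solvability of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected affine algebraic group over a finite field of characteristic $p$, smooth or not, either contains $\mu_p$ or is solvable. Consequently, the connected centraliser of a maximal $p$-split toroid is solvable. This is a form of Lang's quasi-splitness theorem which needs no smoothness. Both results come from a theorem on Lie algebras: over a finite field, or any perfect $C_1$ field of positive characteristic, every non-solvable Lie algebra has a two-dimensional non-abelian subalgebra. The proof uses no classification. In particular it covers characteristics $2$ and $3$, where the simple Lie algebras are not known. We end with an application to generation by toroids.
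\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lang \cite{La}, a smooth connected affine group over a finite field is quasi-split. So unless it is solvable it contains a non-trivial split torus, and the centraliser of a maximal split torus is always solvable. The relative root system and the root groups of a finite group of Lie type are built on this fact. Steinberg \cite{St} extended it to perfect fields of dimension at most $1$.

Sercombe \cite{Se} has shown that, in the absence of smoothness, the part of tori is played by \textit{toroids}, the connected groups of multiplicative type. Maximal toroids exist, remain maximal over the algebraic closure, and correspond to Cartan subgroups. The aim set out there is to study an arbitrary group by means of a toroid and the structures attached to it, such as roots and root groups. To do this over the ground field one needs toroids which split. In this paper we show that over a finite field there are enough of them to reduce any group to a solvable centraliser.

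The method of Lang gives no information here, because an infinitesimal group has only one geometric point. The problem is really one about modular Lie algebras, where the following was known. Premet \cite{Pr} ruled out anisotropic forms over finite fields. His theorem supplies \textit{nilpotent} elements, but in positive characteristic nilpotent elements do not force the existence of split toral ones (Example \ref{psl}). In characteristic $p>3$ one can appeal to the classification of simple Lie algebras \cite{PS} and of their forms. In this way Durante and Siciliano \cite{DS} recently proved that a semisimple Lie algebra over a perfect field of characteristic $p>3$ has a non-zero semisimple inner derivation. No classification exists for $p=2$ or $3$. We have not found the theorems below in the literature for any $p$, although for $p>3$ they could presumably be checked case by case.

Throughout, $k$ is a perfect field of characteristic $p>0$, and Lie algebras are finite-dimensional. Recall that $k$ is $C_1$ if every form of degree $d\geq 1$ in more than $d$ variables has a non-trivial zero over $k$. Finite fields are $C_1$, by the Chevalley--Warning theorem. Our main result does not assume that the Lie algebra is restricted.

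\begin{theorem}\label{main}
Suppose $k$ is $C_1$. Let $L$ be a non-solvable Lie algebra over $k$. Then there exist $x,y\in L$ with $[x,y]=y\neq 0$.
\end{theorem}

Equivalently, if no $\ad x$ has a non-zero eigenvalue in $k$, then $L$ is solvable. Over an algebraically closed field this is a weak form of Engel's theorem. Over a finite field ``solvable'' cannot be improved to ``nilpotent'' (Example \ref{solv}).

Call a non-abelian simple Lie algebra \textit{minimal simple} if all of its proper subalgebras are solvable. Theorem \ref{main} rests on the following dichotomy, which holds over every perfect field.

\begin{theorem}\label{dichotomy}
Let $L$ be a minimal simple Lie algebra over $k$, and let $\g$ be the restricted subalgebra of $\Der(L)$ generated by $\ad L$. Then exactly one of the following holds.

(a) There exist $x,y\in L$ with $[x,y]=y\neq 0$ and $\ad y$ nilpotent.

(b) Every proper restricted subalgebra of $\g$ is toral.
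\end{theorem}

We now turn to groups. An \textit{affine algebraic $k$-group} is an affine group scheme of finite type over $k$, and a \textit{section} of it is a quotient of a subgroup scheme. We write $\alpha_p\rtimes\mu_p$ for the Frobenius kernel of the group of affine transformations of the line.

\begin{theorem}\label{groups}
Let $G$ be a connected affine algebraic $k$-group which is not solvable.

(a) If $k$ is $C_1$, then $G$ has a section isomorphic to $\alpha_p\rtimes\mu_p$.

(b) If $k$ is finite, then $G$ has a subgroup isomorphic to $\mu_p$.
\end{theorem}

One cannot ask for a subgroup in (a), since the Lie algebra of $\mathrm{SL}_2$ is nilpotent when $p=2$.

For finite $k$, call a toroid \textit{$p$-split} if it becomes diagonalisable over an extension of $k$ whose degree is a power of $p$. Unlike split toroids, these are closed under extensions. The promised form of Lang's theorem is as follows.

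\begin{theorem}\label{quasisplit}
Suppose $k$ is finite, and let $G$ be an affine algebraic $k$-group. Every $p$-split toroid of $G$ lies in a maximal one. If $S$ is a maximal $p$-split toroid of $G$, then $Z_G(S)^{\circ}$ is solvable.
\end{theorem}

Here are some further consequences. The Feit--Thompson theorem says that a finite group is solvable if $g^2=1$ has only the trivial solution. The first corollary is a counterpart for restricted Lie algebras.

\begin{corollary}\label{toral}
Let $\g$ be a restricted Lie algebra over a finite field. If $t=0$ is the only solution of $t^{[p]}=t$ in $\g$, then $\g$ is solvable.
\end{corollary}

\begin{corollary}\label{grading}
Every non-solvable Lie algebra over a finite field $k$ has a non-trivial $\mathbb{Z}/p\mathbb{Z}$-grading defined over $k$.
\end{corollary}

\begin{corollary}\label{rings}
A finite Lie ring in which $[x,y]=y$ implies $y=0$ is solvable.
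\end{corollary}

Sercombe asks whether the toroids of a group generate a normal subgroup, and whether they generate every perfect group. For groups of height $1$ over a finite field, both questions have a positive answer for the much smaller family of $p$-split toroids.

\begin{theorem}\label{generation}
Suppose $k$ is finite, and let $G$ be an algebraic $k$-group of height $1$. The subgroup $G^+$ generated by the $p$-split toroids of $G$ is normal, and $G/G^+$ is solvable. In particular $G=G^+$ if $G$ is perfect.
\end{theorem}

The proof of Theorem \ref{dichotomy} is modelled on the local analysis of finite groups. If a maximal restricted subalgebra has a non-zero $p$-nilpotent ideal, we pass to the graded algebra of a Weisfeiler filtration \cite{We}. The key observation is that the top component of a graded simple algebra is absolutely irreducible over the centroid, and that this forces a rational eigenvalue. If there is no such subalgebra, then all maximal restricted subalgebras are centralisers of toral subalgebras. An argument with the nilradical, borrowed from the theory of the Fitting subgroup, then shows that they are toral.

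Two questions are left open. We do not treat imperfect fields. And we do not show that $x$ in Theorem \ref{main} can be chosen with $\ad x$ semisimple when $L$ is simple. By \cite[Rem.\ 7]{DS}, that would give Cartan subalgebras in all Lie algebras over finite fields of characteristic $2$ and $3$.

\section{Preliminaries}

We use the basic theory of restricted Lie algebras as in \cite[Ch.\ 2]{SF}. Let $\g$ be a restricted Lie algebra over $k$, and write $\fz_{\g}(X)$ for the centraliser of a subset $X$. Centralisers, and normalisers of subspaces, are restricted subalgebras. If $\fh$ is a subalgebra, then $\fh_p$ denotes the restricted subalgebra it generates. We have $[\fh_p,\fh_p]=[\fh,\fh]$. If $\fh$ is an ideal, or is nilpotent, then the same holds for $\fh_p$.

A restricted subalgebra is \textit{toral} if it is abelian and consists of semisimple elements. If $\ft$ is toral then $\g=\fz_{\g}(\ft)\oplus[\ft,\g]$. Since $k$ is perfect, an abelian restricted Lie algebra is the direct sum of a toral and a $p$-nilpotent restricted subalgebra. An element $t$ is \textit{toral} if $t^{[p]}=t$. The functor $\Lie$ identifies groups of height at most $1$ with restricted Lie algebras \cite[II, \S 7, no.\ 4]{DG}. Under it, a non-zero toral element spans the Lie algebra of a copy of $\mu_p$.

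We shall often use the fact that an endomorphism which has eigenvalue $1$ on an invariant subquotient has eigenvalue $1$ on the whole space.

The rest of this section proves two results, one for each half of Theorem \ref{dichotomy}. The first is the source of the rational eigenvalue.

\begin{proposition}\label{graded}
Let $I=\bigoplus_{i\in\mathbb{Z}}I_i$ be a graded Lie algebra over $k$ with $I=[I,I]\neq 0$, and suppose that $I_0$ is solvable. Then there exist $x\in I_0$ and $s>0$ such that $\ad x$ has eigenvalue $1$ on $I_s$.
\end{proposition}

\begin{proof}
Factoring out a maximal proper graded ideal, we may assume that $0$ and $I$ are the only graded ideals of $I$. Let $s$ be the largest integer with $I_s\neq 0$, and put $V=I_s$. If $s\leq 0$, then $I_{<0}$ is a nilpotent ideal with solvable quotient, which is impossible as $I$ is perfect. So $s>0$.

Let $V'$ be a non-zero $I_0$-submodule of $V$. Since $I_{>0}$ annihilates $V$, the ideal generated by $V'$ is $U(I_{<0})V'$. This ideal is graded, and its component of degree $s$ is $V'$. Hence $V'=V$. So $V$ is irreducible, and $E:=\End_{I_0}(V)$ is a finite-dimensional division algebra over $k$.

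Consider the graded module
\[
\Delta=U(I)\otimes_{U(I_{\geq 0})}V,\qquad \Delta_s=V,
\]
and let $K$ be the kernel of the natural surjection $\Delta\to I$. Then $K_s=0$. Conversely, a graded submodule of $\Delta$ which vanishes in degree $s$ maps to a proper graded ideal of $I$, so it lies in $K$. It follows that $K$ is stable under all degree-preserving endomorphisms of $\Delta$. In particular, the action of $E$ on $\Delta$ through the factor $V$ descends to $I$. This action preserves degrees, extends the action on $V$, and satisfies
\[
e[a,b]=[a,eb]=[ea,b]\qquad(e\in E,\ a,b\in I).
\]
Thus $ee'[a,b]=[ea,e'b]=e'e[a,b]$ for $e,e'\in E$. As $I$ is perfect, $E$ is commutative. So $E$ is a finite field extension of $k$, and in particular is perfect, and $I$ is a graded Lie algebra over $E$.

We claim that $I_0$ acts non-trivially on $V$. Otherwise, a non-zero linear form on $V$ extends to a graded homomorphism from $\Delta$ to the trivial module $k$, placed in degree $s$. It vanishes on $K$, because $K_s=0$. So it gives a non-zero linear form on $I$ which vanishes on $[I,I]$. This is a contradiction.

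The image $\fh$ of $I_0$ in $\End_k(V)$ is therefore a non-zero solvable Lie algebra, and it is closed under multiplication by $E$. Let $\fv$ be the last non-zero term of its derived series. For $v\in\fv$ and $h\in\fh$ we have $(\ad v)^2h=0$, so $[v^p,h]=(\ad v)^ph=0$. That is, $v^p\in E$.

If $v^p=0$ for all $v\in\fv$, then the common kernel of $\fv$ is a non-zero submodule of $V$. It is then equal to $V$, contrary to $\fv\neq 0$. So there are $v\in\fv$ and $e\in E^{\times}$ with $v^p=e^p$. Then $e^{-1}v\in\fh$ and $(e^{-1}v-1)^p=0$. Any preimage $x\in I_0$ of $e^{-1}v$ has the required property.
\end{proof}

\begin{lemma}\label{fitting}
Let $\fb$ be a solvable restricted Lie algebra over $k$, and let $\ft$ be the toral part of its centre. There is an abelian $p$-nilpotent restricted subalgebra $\fu$ of $\fb$ such that:

(i) every semisimple element of $\fz_{\fb}(\fu)$ lies in $\ft$;

(ii) if $\fu=0$, then $\fb=\ft$.
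\end{lemma}

\begin{proof}
Let $\fn$ be the largest nilpotent ideal of $\fb$. It is restricted and contains $\ft$. A semisimple element of $\fn$ acts on $\fb$ both nilpotently and semisimply, so it lies in $\ft$.

We have $\fz_{\fb}(\fn)\subseteq\fn$. For otherwise, let $\mathfrak{d}$ be the last term of the derived series of $\fz_{\fb}(\fn)$ which is not contained in $\fn$. Then $\mathfrak{d}$ is an ideal of $\fb$, and $[\mathfrak{d},[\mathfrak{d},\mathfrak{d}]]\subseteq[\mathfrak{d},\fn]=0$. So $\mathfrak{d}$ is nilpotent, a contradiction.

Let $\fa$ be a maximal abelian ideal of $\fn$. Then $\fz_{\fn}(\fa)=\fa$. Indeed, if the ideal $\fz_{\fn}(\fa)/\fa$ of the nilpotent algebra $\fn/\fa$ were non-zero, it would contain a non-zero central element of $\fn/\fa$, and we could enlarge $\fa$. Hence $\fa$ is restricted and contains $\ft$. So $\fa=\ft\oplus\fu$, with $\fu$ an abelian $p$-nilpotent restricted subalgebra.

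Let $z\in\fz_{\fb}(\fu)$ be semisimple. Then $z$ centralises $\fa$. For $n\in\fn$ and $a\in\fa$ we get
\[
[[z,n],a]=[z,[n,a]]-[n,[z,a]]=0.
\]
So $[z,\fn]\subseteq\fz_{\fn}(\fa)=\fa$, and $(\ad z)^2$ vanishes on $\fn$. As $z$ is semisimple, $z\in\fz_{\fb}(\fn)\subseteq\fn$. Hence $z\in\ft$, which proves (i).

If $\fu=0$, then $\fa=\ft$ is central. So $\fn=\fz_{\fn}(\fa)=\ft$, and $\fb=\fz_{\fb}(\fn)\subseteq\ft$. This proves (ii).
\end{proof}

\section{Rational eigenvalues and split toroids}

In this section we prove Theorems \ref{main} to \ref{quasisplit} and Corollaries \ref{toral} to \ref{rings}. We begin with the dichotomy.

\underline{Proof of Theorem \ref{dichotomy}.}

\begin{proof}
Identify $L$ with $\ad L$. Then $\g=L_p$ and $[\g,\g]=L$. No non-zero element of $\g$ centralises $L$. So every non-zero ideal of $\g$ meets $L$ non-trivially, and therefore contains $L$. A proper restricted subalgebra $\fb$ of $\g$ does not contain $L$. Hence $\fb$ contains no non-zero ideal of $\g$. Moreover $\fb$ is solvable, since $[\fb,\fb]\subseteq\fb\cap L\neq L$.

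In case (b) every element of $\g$ is semisimple, so (a) and (b) exclude each other. To see that one of them holds, we distinguish two cases.

\underline{\textbf{Case 1.}} Some maximal restricted subalgebra $\fb$ of $\g$ has a non-zero $p$-nilpotent restricted ideal $\fu$.

Put $M=\fb+L$ and $M_{(0)}=\fb$. Choose a $\fb$-submodule $M_{(-1)}\supsetneq\fb$ of $M$ such that $M_{(-1)}/\fb$ is irreducible. By maximality of $\fb$, the space $M_{(-1)}$ generates $\g$ as a restricted Lie algebra. So every subspace of $\g$ normalised by $M_{(-1)}$ is an ideal of $\g$. In particular the subalgebra generated by $M_{(-1)}$ contains $L$, and so it equals $M$.

Following Weisfeiler \cite{We}, define
\begin{align*}
M_{(-i-1)}&=M_{(-i)}+[M_{(-1)},M_{(-i)}] &&(i\geq 1),\\
M_{(i+1)}&=\{m\in M_{(i)} : [m,M_{(-1)}]\subseteq M_{(i)}\} &&(i\geq 0).
\end{align*}
The Jacobi identity gives $[M_{(i)},M_{(j)}]\subseteq M_{(i+j)}$ for all $i,j$, and the union of the $M_{(i)}$ is $M$. If $M_{(i)}=M_{(i+1)}$ for some $i\geq 0$, then $M_{(i)}$ is an ideal of $\g$ inside $\fb$, so it is zero. Thus the terms with $i\geq 0$ decrease strictly until they vanish.

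Let $\Gamma=\bigoplus_i\Gamma_i$, with $\Gamma_i=M_{(i)}/M_{(i+1)}$, be the associated graded Lie algebra. By Engel's theorem, the ideal $\fu$ annihilates the irreducible $\fb$-module $\Gamma_{-1}$. So $\fu\subseteq M_{(1)}$, and hence $\Gamma_1\neq 0$.

By construction, no non-zero element of $\Gamma_0$ or $\Gamma_1$ centralises $\Gamma_{-1}$. So $[\Gamma_1,\Gamma_{-1}]$ is a non-zero ideal of $\Gamma_0$, and it acts non-trivially on $\Gamma_{-1}$. By irreducibility,
\begin{equation}\label{perfect}
[[\Gamma_1,\Gamma_{-1}],\Gamma_{-1}]=\Gamma_{-1}.
\end{equation}
Let $I$ be the ideal of $\Gamma$ generated by $\Gamma_{-1}$. It is graded. By \eqref{perfect} the ideal $[I,I]$ contains $\Gamma_{-1}$, so $I=[I,I]\neq 0$. Also $I_0\subseteq\Gamma_0$ is solvable, because $\fb$ is.

Proposition \ref{graded} now gives $\bar{x}\in I_0$ and $s>0$ such that $\ad\bar{x}$ has eigenvalue $1$ on $\Gamma_s$. Since $I\subseteq[\Gamma,\Gamma]$ and $[M,M]\subseteq L$, we can lift $\bar{x}$ to some $x\in L\cap\fb$. Then $\ad x$ has eigenvalue $1$ on $M_{(s)}$. Let $y\in M_{(s)}$ be an eigenvector. Then $y=[x,y]\in L$, and $\ad y$ is nilpotent because $s>0$. So (a) holds.

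\underline{\textbf{Case 2.}} No maximal restricted subalgebra of $\g$ has a non-zero $p$-nilpotent restricted ideal.

Let $\fb$ be any maximal restricted subalgebra. It is non-zero, since a single element generates an abelian restricted subalgebra. By assumption its centre $\ft$ is toral.

We claim that $\ft\neq 0$. Let $\fv$ be a non-zero abelian ideal of the solvable algebra $\fb$. For $v\in\fv$ we have $(\ad v)^2\fb=0$, so $v^{[p]}\in\ft$. If $\ft$ were zero, then $\fv$ would be a $p$-nilpotent restricted ideal. This proves the claim. As $\g$ has trivial centre, maximality of $\fb$ gives
\begin{equation}\label{cent}
\fb=\fz_{\g}(\ft')\qquad\text{for every non-zero subspace }\ft'\subseteq\ft.
\end{equation}

Choose $\fu\subseteq\fb$ as in Lemma \ref{fitting}, and assume for a contradiction that $\fu\neq 0$. Then $\fz_{\g}(\fu)$ lies in a maximal restricted subalgebra $\fb'$. By the above, the centre $\ft'$ of $\fb'$ is non-zero and toral. It centralises $\ft$ and $\fu$, since both lie in $\fz_{\g}(\fu)$. So $\ft'\subseteq\fb$ by \eqref{cent}, and then $\ft'\subseteq\ft$ by Lemma \ref{fitting}(i). Using \eqref{cent} again, we obtain
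\[
\fz_{\g}(\fu)\subseteq\fb'\subseteq\fz_{\g}(\ft')=\fb.
\]
On the other hand, $\g=\fb\oplus[\ft,\g]$, and $\fu$ acts on the non-zero space $[\ft,\g]$ by commuting nilpotent operators. So $\fu$ centralises an element outside $\fb$. This is a contradiction.

Hence $\fu=0$, and $\fb=\ft$ by Lemma \ref{fitting}(ii). As $\fb$ was arbitrary, (b) holds.
\end{proof}

It remains to exclude alternative (b) over a $C_1$ field. For finite fields this is contained in Premet's work on anisotropic forms \cite{Pr}, where the dimension of a Cartan subalgebra is compared with the rank in much greater generality. We give the short argument which our case needs.

\begin{lemma}\label{C1}
Suppose $k$ is $C_1$. Let $\g\neq 0$ be a restricted Lie algebra over $k$ with trivial centre. Then some proper restricted subalgebra of $\g$ is not toral.
\end{lemma}

\begin{proof}
Suppose they are all toral. Let $n=\dim\g$. Let $r$ be the least algebraic multiplicity of the eigenvalue $0$ of $\ad h$, as $h$ runs over $\g_{\overline{k}}$. Then $r\geq 1$, and $r<n$ by Engel's theorem. The coefficient $f(h)$ of $X^r$ in $\det(X-\ad h)$ is a non-zero form over $k$, of degree $n-r$ in $n$ variables. So $f(x)=0$ for some non-zero $x\in\g$.

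The centraliser $\ft=\fz_{\g}(x)$ is proper, hence toral, and it contains $x$. So $x$ is semisimple, and $d:=\dim\ft$ is the multiplicity of the eigenvalue $0$ of $\ad x$. As $f(x)=0$, we have $d>r$.

Choose a basis $t_1,\dots,t_d$ of $\ft_{\overline{k}}$ consisting of toral elements, and choose $\lambda_1,\dots,\lambda_d\in\overline{k}$ linearly independent over $\mathbb{F}_p$. For $h=\sum\lambda_it_i$, the elements
\begin{equation}\label{powers}
h,\ h^{[p]},\ \dots,\ h^{[p]^{d-1}}
\end{equation}
are linearly independent, because the Moore determinant $\det(\lambda_i^{p^{j-1}})$ is non-zero. Linear independence of \eqref{powers} is an open condition on $h\in\g_{\overline{k}}$. So it also holds for some $h$ with $f(h)\neq 0$. But the elements \eqref{powers} commute with $h$, and therefore $d\leq r$. This is a contradiction.
\end{proof}

\underline{Proof of Theorem \ref{main}.}

\begin{proof}
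Let $L'$ be a non-solvable subalgebra of $L$ of least dimension. It is perfect, so its quotient $L''$ by a maximal proper ideal is minimal simple. By Theorem \ref{dichotomy} and Lemma \ref{C1}, some element of $L''$ acts on $L''$ with eigenvalue $1$. Any preimage $x\in L'$ of this element acts on $L$ with eigenvalue $1$.
\end{proof}

\underline{Proof of Corollary \ref{toral}.}

\begin{proof}
Suppose $\g$ is not solvable, and take $x,y$ as in Theorem \ref{main}. The abelian restricted subalgebra $\fa=(kx)_p$ normalises $ky$. So $[a,y]=\lambda(a)y$ for a surjective linear form $\lambda:\fa\to k$, and $\lambda(a^{[p]})=\lambda(a)^p$. As $k$ is finite, the map $c\mapsto c^p-c$ is not surjective on $k$. Hence the additive map $a\mapsto a^{[p]}-a$ is not surjective on $\fa$. Since $\fa$ is finite, this map has a non-zero kernel.
\end{proof}

\underline{Proof of Corollary \ref{grading}.}

\begin{proof}
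If $L$ is not solvable, then neither is the restricted Lie algebra $\Der(L)$. By Corollary \ref{toral} there is a derivation $D\neq 0$ with $D^p=D$. Its eigenspaces form the grading.
\end{proof}

\underline{Proof of Corollary \ref{rings}.}

\begin{proof}
Let $R$ be such a ring. For each $x\in R$ the map $1-\ad x$ is injective. As $R$ is finite, it is bijective on every invariant subquotient of $R$. If $R$ is not solvable, then the last term of its derived series has a non-abelian simple quotient. This quotient is a Lie algebra over a finite prime field, and it contradicts Theorem \ref{main}.
\end{proof}

We pass to groups by means of the next lemma. Since $k$ is perfect, the reduced subscheme $G_{\mathrm{red}}$ of an algebraic $k$-group $G$ is a smooth subgroup.

\begin{lemma}\label{devissage}
Let $G$ be a connected affine algebraic $k$-group. If $\Lie(G)$ and $G_{\mathrm{red}}$ are solvable, then so is $G$.
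\end{lemma}

\begin{proof}
A group of height at most $1$ with solvable Lie algebra is solvable. Indeed, applying $\fh\mapsto\fh_p$ to the derived series of the Lie algebra gives a series of restricted ideals with abelian quotients.

Let $G_i$ be the $i$-th Frobenius kernel of $G$. The $i$-th Frobenius morphism embeds $G_{i+1}/G_i$ in $(G^{(p^i)})_1$. The Lie algebra of the latter is a base change of $\Lie(G)$, so it is solvable. Hence every $G_i$ is solvable. For large $i$ the quotient $G/G_i$ is smooth \cite[VII$_{\mathrm{A}}$, 8.3]{SGA3}. The surjective homomorphism $G_{\mathrm{red}}\to G/G_i$ is then faithfully flat, so $G/G_i$ is solvable too.
\end{proof}

\underline{Proof of Theorem \ref{groups}.}

\begin{proof}
By Lemma \ref{devissage}, at least one of $\Lie(G)$ and $G_{\mathrm{red}}$ is not solvable.

Suppose first that $\Lie(G)$ is not solvable. Then (b) is Corollary \ref{toral}. For (a), take $x,y$ as in Theorem \ref{main}, and let $\fh=kx+ky$. On $\fh$ we have $(\ad x)^p=\ad x$ and $(\ad y)^p=0$. So the restricted homomorphism $\fh_p\to\Der(\fh)$ has image $\ad\fh\cong\Lie(\alpha_p\rtimes\mu_p)$. This gives the required section.

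Suppose next that $G_{\mathrm{red}}$ is not solvable. This case is classical. Since $k$ is perfect and $C_1$, the group $G_{\mathrm{red}}$ has a Borel subgroup $B$ defined over $k$ \cite[III, \S\S 2.2--2.3]{Ser}. Let $T$ be a maximal $k$-torus of $B$, and let $H$ be the quotient of $G_{\mathrm{red}}$ by its radical. The sum of the roots of $H$ which are positive for $B$ is a non-trivial character of $T$ defined over $k$. So $T$ contains $\mathbb{G}_m$, which proves (b).

For the same reason $H$ is isotropic. So it contains a non-trivial split semisimple subgroup \cite[Thm.\ 7.2]{BT}. Hence it contains a subgroup $\mathbb{G}_a\rtimes\mathbb{G}_m$ in which $\mathbb{G}_m$ acts through a non-trivial character $\chi$. The quotient of this subgroup by $\ker\chi$ has Frobenius kernel $\alpha_p\rtimes\mu_p$. This proves (a).
\end{proof}

\underline{Proof of Theorem \ref{quasisplit}.}

\begin{proof}
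For a toroid $T$, let $X(T)$ be the character group of $T_{\overline{k}}$. The Frobenius automorphism $F$ of $\overline{k}/k$ acts on $X(T)$ with finite order. Let $\sigma$ be the prime-to-$p$ part of this automorphism of $X(T)$. A subtoroid of $T$ is $p$-split exactly when $\sigma$ acts trivially on its character group. So $T$ has a largest $p$-split subtoroid, namely the identity component of the subgroup with character group $X(T)/(\sigma-1)X(T)$. Every chain of toroids of $G$ is contained in a toroid \cite[Cor.\ 2.2]{Se}. The first assertion now follows from Zorn's lemma.

Let $S$ be a maximal $p$-split toroid, and suppose that $Z=Z_G(S)^{\circ}$ is not solvable. Then $Z/S$ is not solvable, so it contains $\mu_p$ by Theorem \ref{groups}(b). The preimage $S'\subseteq Z$ of $\mu_p$ is a connected extension of groups of multiplicative type, so it is a toroid \cite[Thm.\ 15.39]{Mi}. We have an exact sequence
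\[
0\to\mathbb{Z}/p\mathbb{Z}\to X(S')\to X(S)\to 0.
\]
For some $a\geq 0$, the automorphism $F^{p^a}$ is trivial on both outer terms. So it acts on $X(S')$ as $1+N$, where $N^2=0$ and $pN=0$. Hence $F^{p^{a+1}}$ acts trivially, and $S'$ is $p$-split. This contradicts the maximality of $S$.
\end{proof}

\section{Generation by $p$-split toroids}

In this section we prove Theorem \ref{generation} and give two examples.

Let $k$ be finite, and let $\g$ be a restricted Lie algebra over $k$. Call a toral subalgebra $p$-split if the corresponding toroid is. Write $\wp(x)=x^{[p]}-x$, and say that $x$ is \textit{$\wp$-nilpotent} if some iterate of $\wp$ kills it. Let $A_x$ be the $\mathbb{F}_p$-span of $x,x^{[p]},x^{[p]^2},\dots$. On the finite set $A_x$, the maps $[p]$ and $\wp=[p]-1$ are $\mathbb{F}_p$-linear.

\begin{lemma}\label{wp}
(a) A $\wp$-nilpotent element lies in a $p$-split toral subalgebra.

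(b) A non-zero $p$-split toral subalgebra contains a non-zero toral element.

(c) Every $x\in\g$ can be written as $x=x'+x''$, with $x'$ $\wp$-nilpotent and $x''\in A_{\wp(x)}$. This can be done so that $x''$ vanishes in every restricted quotient of $\g$ in which $x$ becomes $\wp$-nilpotent.
\end{lemma}

\begin{proof}
(a). If $x$ is $\wp$-nilpotent, then $[p]$ is a unipotent operator on $A_x$, say of order $p^a$. So $A_x$ is a toral algebra over $\mathbb{F}_p$ which splits over the extension of degree $p^a$. The subalgebra $(kx)_p$ is a quotient of $A_x\otimes_{\mathbb{F}_p}k$.

(b). If $\ft\neq 0$ is $p$-split, then the Galois group acts through a $p$-group on the non-zero $\mathbb{F}_p$-space of toral elements of $\ft_{\overline{k}}$. So it fixes a non-zero vector.

(c). Use the Fitting decomposition $A_x=\ker\wp^n\oplus\wp^n(A_x)$, for large $n$. The second summand lies in $\wp(A_x)=A_{\wp(x)}$. It maps to zero whenever $x$ becomes $\wp$-nilpotent.
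\end{proof}

\underline{Proof of Theorem \ref{generation}.}

\begin{proof}
Let $\g=\Lie(G)$. Then $\g^+=\Lie(G^+)$ is the restricted subalgebra generated by the $p$-split toral subalgebras. Let $\fn$ be the largest restricted ideal of $\g$ contained in $\g^+$. Put $\overline{\g}=\g/\fn$ and $\fh=\g^+/\fn$. Then $\fh$ contains no non-zero ideal of $\overline{\g}$. By Lemma \ref{wp}(a),(c), it contains all $\wp$-nilpotent elements of $\overline{\g}$.

Let $t\in\overline{\g}$ be toral, so that $t\in\fh$. We show that $t=0$, using the simplest case of Winter's toral switching \cite{Wi}. Let $\overline{\g}=\bigoplus_{i\in\mathbb{F}_p}\overline{\g}_i$ be the eigenspace decomposition for $\ad t$, and let $x\in\overline{\g}_i$ with $i\neq 0$. Jacobson's formula gives $\wp(t+x)=x^{[p]}$, which commutes with $t$. By Lemma \ref{wp}(c) we have $t+x=z'+z''$, with $z'\in\fh$ and $[t,z'']=0$. Therefore $ix=[t,z']\in\fh$.

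So $\fh$ contains the subalgebra generated by the $\overline{\g}_i$ with $i\neq 0$. This subalgebra is an ideal, hence it is zero. Thus $t$ is central, and $kt$ is an ideal inside $\fh$. So $t=0$.

By Corollary \ref{toral}, $\overline{\g}$ is solvable. By Lemma \ref{wp}(b) it has no non-zero $p$-split toral subalgebra, so $\fh=0$. Hence $\g^+=\fn$ is an ideal with solvable quotient, as required.
\end{proof}

The first example shows that solvability is the right conclusion in our theorems.

\begin{example}\label{solv}
Let $k'/k$ be an extension of finite fields whose degree $n>1$ is prime to $p$. Choose $a\in k'\setminus k$, and let $L=kx\ltimes k'$, where $k'$ is abelian and $x$ acts as multiplication by $a$. No element of $L$ has a non-zero eigenvalue in $k$, but $L$ is not nilpotent.

Similarly, let $T$ be the norm one torus of $k'/k$, and let $G=\mathrm{R}_{k'/k}(\mathbb{G}_a)\rtimes T$. The group of Galois coinvariants of $X(T)$ is $\mathbb{Z}/n\mathbb{Z}$, so $G$ does not contain $\mu_p$. But $G$ is not nilpotent.
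\end{example}

The second shows that minimality is needed in Theorem \ref{dichotomy}. It also shows that Theorem \ref{main} cannot be deduced from the existence of nilpotent elements by a result of Jacobson--Morozov type.

\begin{example}\label{psl}
Let $k$ be the perfect closure of $\mathbb{F}_2(\!(u)\!)$, and let $D$ be a central division algebra of degree $3$ over $k$. Let $L$ be the Lie algebra of elements of $M_2(D)$ of reduced trace zero, modulo scalars. This is a form of $\mathfrak{psl}_6$, so it is simple and restricted. It contains non-zero $2$-nilpotent elements. We claim that no $\ad x$ has eigenvalue $1$. In particular, $L$ has no non-zero toral element.

Otherwise, there is $a\in M_2(D)$ of reduced trace zero whose reduced characteristic polynomial $f$ has roots $\lambda$ and $\lambda+1$. Each primary factor of $f$ has degree divisible by $3$, since this degree is the reduced rank of an idempotent of $M_2(D)$. Let $g$ be the minimal polynomial of $\lambda$. If $g(X+1)\neq g(X)$, then $f=g(X)^mg(X+1)^m$ with $m\deg g=3$. If $g(X+1)=g(X)$, then $\deg g$ is even, so $f$ is a power of $g$. In both cases the six roots of $f$ fall into three pairs $\{\lambda_i,\lambda_i+1\}$. Their sum is $1$, which is a contradiction.
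\end{example}

\end{document}
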